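\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\heading}[1]{\par\medskip\refstepcounter{theorem}%
  \noindent\textbf{\thetheorem. #1.}}

\newcommand{\g}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bAut}{\mathbf{Aut}}
\newcommand{\bOut}{\mathbf{Out}}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\title{Torsors over the punctured line and the degree derivation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
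We give an elementary proof of Pianzola's classification of loop algebras,
and of $\bAut(G)$-torsors over $\Spec k[t,t^{-1}]$, by conjugacy classes of
outer automorphisms. An explicit derivation takes the place of Steinberg's
theorem and of the structure theory of reductive group schemes.
\end{abstract}

\maketitle

\noindent\textbf{Introduction.}
Let $A$ be a finite dimensional algebra over an algebraically closed field $k$
of characteristic $0$, with the same automorphism group as an adjoint or simply
connected semisimple group $G$. Pianzola \cite[Proposition 10]{P1} proved that
the twisted forms of $A$ over $k[t,t^{-1}]$ are exactly its loop algebras, and
that they are classified by the conjugacy classes of $\Out(G)$. The
classification of the loop algebras in Kac's realization of the affine Lie
algebras \cite[Ch.~8]{Kac} is a consequence.

Pianzola trivializes a torsor under a quasisplit group over $k(t)$ by
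Steinberg's theorem \cite{Stb}. He then reduces it to a torus following Harder
\cite{Hrd}, and computes Picard groups of \'etale coverings. This method is
developed further in \cite{P2}. More general base fields are treated by means
of buildings in \cite{CGP} and, for $\mathrm{PGL}_2$, in \cite{RRR}. The related
classification of equivariant bundles on the projective line in \cite{MT} takes
generic triviality as its starting point.

We argue in another way. A loop algebra carries the degree derivation
$t\,d/dt$, whose eigenspaces give its grading. On an arbitrary form of a
semisimple Lie algebra we write down a substitute $D$ by the formula
\[
 \kappa(Dx,y)=\tr\bigl([\partial,\ad x]\,\ad y\bigr),
\]
where $\kappa$ is the Killing form and $\partial$ differentiates coordinates in
a basis. If the basis is well chosen at $0$ and $\infty$, which is possible
after adjoining a root of $t$, then $D$ and its Galois average are locally
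finite. Generalized eigenspaces then exhibit the form as a loop algebra.

Loop algebras are recalled in \textbf{1}. The derivation is constructed in
\textbf{2} through \textbf{4} and applied in \textbf{5}. After the dictionary
with torsors in \textbf{7}, a density argument in \textbf{8} compares the loop
algebras of two automorphisms. Pianzola's theorem is \textbf{10}, and the
application to simple Lie algebras is \textbf{11}.

\heading{Conventions and notation}
The field $k$ is algebraically closed of characteristic $0$. We fix primitive
roots of unity $\xi_m\in k$ with $\xi_{cm}^c=\xi_m$, and put
\[
 R=k[t,t^{-1}],\qquad X=\Spec R,\qquad S=S_m=k[z,z^{-1}],\quad z^m=t.
\]
The Galois group $\Gamma$ of $S/R$ is generated by $\gamma:z\mapsto\xi_mz$. It
also acts on $k((z))$ and $k((z^{-1}))$. On all these rings we write
$f'=t\,df/dt=\frac1m z\,df/dz$. This derivation commutes with $\Gamma$ and
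preserves $k[[z]]$ and $k[[z^{-1}]]$.

A \emph{lattice} in a finite dimensional $k((z))$-space is the $k[[z]]$-span of
a basis, and similarly for $z^{-1}$. A Lie algebra over a commutative ring will
be called \emph{nondegenerate} if it is free of finite rank and its Killing
form $\kappa$ has invertible determinant. An endomorphism of a $k$-space is
\emph{locally finite} if the space is a union of finite dimensional stable
subspaces.

Besides descent, which is recalled in \textbf{7}, we use the following standard
facts.
\begin{itemize}
\item[(a)] Every finite extension of $k((t))$ is of the form $k((t^{1/d}))$
(Puiseux; \cite[IV \S2]{Ser}).
\item[(b)] A semisimple Lie algebra over a field of characteristic $0$ has a
Cartan subalgebra \cite[VII \S2]{Bbk}. Over a finite extension there is a
corresponding \emph{Chevalley basis}, made of the simple coroots and of root
vectors $e_\alpha$. Its structure constants are integers,
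$[e_\alpha,e_{-\alpha}]$ is the coroot $h_\alpha$, and
$[e_\alpha,e_\beta]=N_{\alpha\beta}e_{\alpha+\beta}$ with $N_{\alpha\beta}\ne0$
when $\alpha+\beta$ is a root \cite[25.2]{Hum}.
\item[(c)] A semisimple element of a connected linear algebraic $k$-group lies
in a torus. In any linear algebraic $k$-group, the centralizer of a semisimple
element $\sigma$ has Lie algebra $\ker(\Ad\sigma-1)$ \cite[11.10, 9.1]{Bor}.
\item[(d)] If $G$ is an adjoint or simply connected semisimple $k$-group with
Lie algebra $\g$, then $\bAut(G)=\bAut(\g)$. This group is the semidirect
product of its identity component and the finite group $\Out(G)$ of symmetries
of the Dynkin diagram \cite[XXIV 1.3, 3.6, 7.3.1]{SGA3}.
\end{itemize}

\heading{Loop algebras}
Let $A$ be a $k$-algebra, not necessarily associative. A $\Z/m\Z$-grading
$A=\bigoplus A_{\bar\imath}$ amounts to an automorphism $\sigma$ with
$\sigma^m=1$, acting on $A_{\bar\imath}$ by $\xi_m^i$. Its \emph{loop algebra}
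is the $R$-algebra
\[
 L(\sigma)=L(A,\sigma)=\bigoplus_{i\in\Z}A_{\bar\imath}\otimes z^i
 \subset A\otimes_kS_m .
\]
The inclusions $S_m\subset S_{cm}$ show that it does not depend on the period
$m$.

Our first aim is to show that every nondegenerate Lie algebra over $R$ is of
this kind. We prepare with two lemmas on lattices.

\begin{lemma}\label{local}
Let $\fl$ be a semisimple Lie algebra over $k((t))$. For all sufficiently
divisible $m$, the algebra $\fl\otimes_{k((t))}k((z))$ contains a
$\Gamma$-stable lattice which is a nondegenerate Lie subalgebra over $k[[z]]$.
\end{lemma}

\begin{proof}
Choose a Cartan subalgebra of $\fl$ and, by (a) and (b), a corresponding
Chevalley basis over some $K=k((t^{1/d}))$. The Galois group $\Delta$ of
$K/k((t))$ permutes the roots and the coroots, so that
\[
 \delta h_\alpha=h_{\delta\alpha},\qquad
 \delta e_\alpha=c_{\delta,\alpha}\,e_{\delta\alpha}
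 \qquad(\delta\in\Delta,\ c_{\delta,\alpha}\in K^\times).
\]
Let $m$ be a multiple of $d^2$ and $v$ the $z$-adic valuation. Since
$v(K^\times)\subset d\Z$, the averages
\[
 n_\alpha=\frac1d\sum_{\delta\in\Delta}v(c_{\delta,\alpha})
\]
are integers. Applying $\delta$ to the relations in (b) and taking valuations
gives $n_{-\alpha}=-n_\alpha$, and $n_{\alpha+\beta}=n_\alpha+n_\beta$ when
$\alpha+\beta$ is a root. Replacing each $e_\alpha$ by $z^{-n_\alpha}e_\alpha$
therefore leaves the structure constants unchanged. The lattice spanned by the
new basis is thus a subalgebra. It is nondegenerate, because the matrix of
$\kappa$ is a nonsingular integer matrix.

For $\epsilon,\delta\in\Delta$ we have
$v(c_{\epsilon\delta,\alpha})=v(c_{\delta,\alpha})+v(c_{\epsilon,\delta\alpha})$.
Averaging over $\epsilon$ gives
$n_\alpha=v(c_{\delta,\alpha})+n_{\delta\alpha}$. Hence $\Gamma$ permutes the
vectors $z^{-n_\alpha}e_\alpha$ up to units of $k[[z]]$. It also permutes the
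coroots, so it preserves the lattice.
\end{proof}

The second lemma is the classical splitting theorem of Dedekind--Weber and
Birkhoff. We include the usual proof.

\begin{lemma}\label{split}
Let $M$ be a free $S$-module of rank $n$, and let
$\Lambda_0\subset M\otimes_Sk((z))$ and
$\Lambda_\infty\subset M\otimes_Sk((z^{-1}))$ be lattices. There are a basis
$(x_i)$ of $M$ and integers $a_i$ such that $(x_i)$ is a basis of $\Lambda_0$
and $(z^{-a_i}x_i)$ is a basis of $\Lambda_\infty$.
\end{lemma}

\begin{proof}
Write $M=S^n$. For large $r$, the module $M\cap\Lambda_0$ lies between
$z^rk[z]^n$ and $z^{-r}k[z]^n$, and truncation of series shows that it spans
$\Lambda_0$. So it is free of rank $n$ over $k[z]$, and each of its bases
$(x_i)$ is a basis of both $M$ and $\Lambda_0$.

Let $a_i$ be the least integer with $x_i\in z^{a_i}\Lambda_\infty$. The sum
$\sum a_i$ is at least the degree in $z$ of the determinant of $(x_i)$ in a
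fixed basis of $\Lambda_\infty$, and this degree does not depend on $(x_i)$. We
may therefore choose $(x_i)$ with $\sum a_i$ minimal. Suppose that
$\sum c_iz^{-a_i}x_i\in z^{-1}\Lambda_\infty$ with $c_i\in k$ not all zero.
Among the indices with $c_j\ne0$ take one with $a_j$ largest. Replacing $x_j$
by $\sum c_iz^{a_j-a_i}x_i$ gives a $k[z]$-basis with smaller sum, a
contradiction. Thus the $z^{-a_i}x_i$ are independent modulo
$z^{-1}\Lambda_\infty$, and they form a basis of $\Lambda_\infty$ by Nakayama's
lemma.
\end{proof}

We come to the main step.

\begin{proposition}\label{derivation}
A nondegenerate Lie algebra $L$ over $R$ has a locally finite $k$-linear
derivation $D$ such that
\begin{equation}\tag{$*$}
 D(fx)=f'x+fDx\qquad\text{for all scalars $f$ and all $x$.}
\end{equation}
\end{proposition}

\begin{proof}
By Cartan's criterion, $L$ becomes semisimple over $k((t))$ and over
$k((t^{-1}))$. Apply Lemma \ref{local} to both, with the same $m$, and put
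$M=L\otimes_RS$. We obtain inclusions
\[
 \Lambda_0\ \subset\ M\otimes_Sk((z))\ \supset\ M\ \subset\
 M\otimes_Sk((z^{-1}))\ \supset\ \Lambda_\infty
\]
of five $\Gamma$-stable Lie algebras, each nondegenerate over its own ring of
scalars. Take $(x_i)$ as in Lemma \ref{split} and set
$\partial(\sum f_ix_i)=\sum f_i'x_i$. The operator $\partial$ preserves all five
algebras. For $\Lambda_\infty$ this is because the $z^{-a_i}x_i$ are
eigenvectors of $\partial$.

In any one of the five, attach to each linear endomorphism $\varphi$ the unique
element $\pi(\varphi)$ with $\kappa(\pi(\varphi),w)=\tr(\varphi\,\ad w)$ for all
$w$. The map $\pi$ is linear, and
\[
 \pi(\ad x)=x,\qquad \pi([\varphi,\ad y])=[\pi(\varphi),y].
\]
The second identity holds because
\[
 \tr([\varphi,\ad y]\,\ad w)=\tr(\varphi\,\ad[y,w])
 =\kappa(\pi(\varphi),[y,w])=\kappa([\pi(\varphi),y],w).
\]
The commutator $[\partial,\ad x]$ is linear over the ring of scalars, so we may
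define
\[
 Dx=\pi([\partial,\ad x]).
\]
Applying $\pi$ to the identities
\begin{align*}
 [\partial,\ad(fx)]&=f'\ad x+f\,[\partial,\ad x],\\
 [\partial,\ad[x,y]]&=[[\partial,\ad x],\ad y]-[[\partial,\ad y],\ad x]
\end{align*}
shows that $D$ satisfies $(*)$ and is a derivation. Each of the four inclusions
is an extension of scalars and so respects traces. Hence the five operators $D$
are compatible with the inclusions.

All these properties persist when $D$ is replaced by
$\frac1m\sum_{\delta\in\Gamma}\delta D\delta^{-1}$. After this replacement $D$
preserves $L=M^\Gamma$. By $(*)$ it then preserves each of the spaces
\[
 L\cap z^{-r}\Lambda_0\cap z^r\Lambda_\infty\qquad(r\ge0).
\]
These exhaust $L$. They are finite dimensional, since they lie in the $k$-span
of the $z^jx_i$ with $-r\le j\le r-a_i$.
\end{proof}

\begin{proposition}\label{loop}
Let $L$ be a nondegenerate Lie algebra over $R$, and let $\g=L/(t-1)L$. Then $L$
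is $R$-isomorphic to a loop algebra of $\g$.
\end{proposition}

\begin{proof}
Since the derivation $D$ of Proposition \ref{derivation} is locally finite, $L$
is the direct sum of its generalized eigenspaces $L_\lambda$, $\lambda\in k$. We
have $[L_\lambda,L_\mu]\subset L_{\lambda+\mu}$ because $D$ is a derivation, and
$tL_\lambda=L_{\lambda+1}$ by $(*)$. As $L$ is finitely generated over $R$, the
eigenvalues fall into finitely many classes modulo $\Z$. Together with $1$ they
therefore generate a free abelian group $E\subset k$ of finite rank.

Choose a homomorphism $p:E\to\Z$ with $n=p(1)>0$, and put
$L^i=\bigoplus_{p(\lambda)=i}L_\lambda$. This is a $\Z$-grading of $L$ with
$tL^i=L^{i+n}$. The quotient map $q:L\to\g$ is thus bijective on
$L^0\oplus\dots\oplus L^{n-1}$, and the spaces $\g_{\bar\imath}=q(L^i)$ form a
$\Z/n\Z$-grading of $\g$. Sending $x\in L^i$ to
$q(x)\otimes z^i\in\g\otimes_kS_n$ gives an isomorphism of $R$-algebras onto the
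loop algebra of this grading.
\end{proof}

\begin{remark}
The devices just used have a history. The average in Lemma \ref{local} is a
barycentre in an apartment, the easiest case of the Bruhat--Tits fixed point
theorem. The study of a principal bundle on $\mathbb P^1$ through the splitting
of its adjoint bundle goes back to Grothendieck \cite{Grt}. Projecting a linear
connection onto a reductive structure group, as $\pi$ does, is a known technique
(see for example \cite{AB}). The link between logarithmic connections and torus
equivariance appears in \cite{BDP}. The conclusion of Proposition \ref{loop}
also follows from the cohomological theory (see \cite{P1} and \cite{GP}). Our
contribution is the direct proof obtained by combining these devices.
\end{remark}

\heading{Forms and torsors}
Let $B$ be a finite dimensional $k$-algebra and $H=\bAut(B)$. A \emph{form} of
$B$ is an $R$-algebra that becomes isomorphic to $B\otimes_kR$ over an \'etale
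covering of $X$. By descent \cite[III \S4]{Mln}, isomorphism classes of forms
correspond bijectively to elements of the \'etale cohomology set $H^1(X,H)$.
Moreover, for any linear algebraic $k$-group $H$, the classes trivialized by $S$
make up the subset $H^1(\Gamma,H(S))$ of $H^1(X,H)$.

For $\sigma\in H(k)$ with $\sigma^m=1$, let $P_\sigma\in H^1(X,H)$ be the class
of the cocycle $\gamma^j\mapsto\sigma^{-j}$. It does not depend on $m$, and it is
functorial in $H$. When $H=\bAut(B)$, the corresponding form is the algebra of
fixed points of $\sigma^{-1}\otimes\gamma$ in $B\otimes_kS$, that is,
$L(B,\sigma)$. This is the interpretation of loop algebras given in \cite{P1}
and \cite{ABP}.

It remains to compare loop algebras with one another. The first step of the next
proof is Kac's shift of degrees \cite[Proposition 8.5]{Kac}, called erasing in
\cite[\S5]{ABP}. The second adapts the familiar density argument for the
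conjugacy of Cartan subalgebras, and takes the place of Gantmacher's normal form
for automorphisms.

\begin{proposition}\label{component}
Let $A$ be a finite dimensional $k$-algebra and $H=\bAut(A)$. If
$\sigma,\tau\in H(k)$ have finite order and their images in $H/H^\circ$ are
conjugate, then $L(\sigma)\simeq L(\tau)$ as $R$-algebras.
\end{proposition}

\begin{proof}
Let $Z_\sigma$ be the identity component of the centralizer of $\sigma$. We
first show that
\begin{equation}\tag{$**$}
 L(\sigma x)\simeq L(\sigma)\qquad\text{if $x\in Z_\sigma$ has finite order.}
\end{equation}
Let $m$ be a common period of $\sigma$ and $x$. By (c), $x$ lies in a torus of
$Z_\sigma$, so $x=\lambda(\xi_m)$ for some homomorphism
$\lambda:\mathbb G_m\to Z_\sigma$. The algebra $A$ is spanned by vectors $a$
that have a weight $j$ for $\lambda$ and an eigenvalue $\xi_m^i$ for $\sigma$.
Such a vector has eigenvalue $\xi_m^{i+j}$ for $\sigma x$, and the automorphism
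$\lambda(z)$ of $A\otimes_kS$ sends $a\otimes z^i$ to $a\otimes z^{i+j}$. Thus
$\lambda(z)$ maps $L(\sigma)$ onto $L(\sigma x)$.

Next consider the morphism
\[
 H^\circ\times Z_\sigma\longrightarrow\sigma H^\circ,\qquad
 (g,x)\longmapsto g\sigma xg^{-1}.
\]
After translation by $\sigma^{-1}$, its differential at $(1,1)$ is
$(u,w)\mapsto(\Ad\sigma^{-1}-1)u+w$. This is surjective by (c), since
$\Ad\sigma$ is diagonalizable. The morphism is therefore dominant, and its image
contains a dense open subset of the irreducible variety $\sigma H^\circ$.

Conjugate automorphisms have isomorphic loop algebras, so we may assume that
$\tau H^\circ=\sigma H^\circ$. The images of the morphisms attached to $\sigma$
and $\tau$ then meet. After conjugating $\tau$ once more, we have
\[
 \sigma x=\tau y\qquad\text{with }x\in Z_\sigma,\ y\in Z_\tau .
\]
We must make $x$ and $y$ of finite order. If $m$ is a common period of $\sigma$
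and $\tau$, then $x^m=y^m$. The closed subgroup $C$ generated by this element is
commutative, lies in $Z_\sigma\cap Z_\tau$, and commutes with $x$ and $y$. Choose
a positive multiple $n$ of $m$ with $x^n\in C^\circ$. The $n$-th power map of
$C^\circ$ is a homomorphism with bijective differential, hence is surjective. So
$x^n=y^n=c^n$ for some $c\in C^\circ$. Now $xc^{-1}\in Z_\sigma$ and
$yc^{-1}\in Z_\tau$ have finite order, and $(**)$ gives
\[
 L(\sigma)\simeq L(\sigma xc^{-1})=L(\tau yc^{-1})\simeq L(\tau).\qedhere
\]
\end{proof}

\begin{example}
If $\bAut(A)$ is connected, take $\tau=1$. Every loop algebra of $A$ is then
isomorphic to $A\otimes_kR$. This is \cite[Proposition 8]{P1} for our field $k$.
\end{example}

We can now prove \cite[Proposition 10]{P1}. A bar denotes the image of an
automorphism in $\Out(G)$.

\begin{theorem}[Pianzola]\label{main}
Let $A$ be a finite dimensional $k$-algebra with $\bAut(A)=\bAut(G)$, where $G$
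is a semisimple $k$-group, adjoint or simply connected. The following sets are in
canonical bijection, and in particular are finite:
\begin{itemize}
\item[(1)] $H^1(X,\bAut(G_X))$;
\item[(2)] $H^1(X,\bOut(G_X))$;
\item[(3)] the conjugacy classes of $\Out(G)$;
\item[(4)] the $R$-isomorphism classes of loop algebras of $A$.
\end{itemize}
The bijections match $P_\sigma$, $P_{\bar\sigma}$, the class of $\bar\sigma$,
and $L(A,\sigma)$. Suppose further that each element of $\Out(G)$ is conjugate
to its inverse, and that each loop algebra of $A$ has centroid $R$. Then
\textup{(4)} coincides with
\begin{itemize}
\item[(5)] the $k$-isomorphism classes of loop algebras of $A$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\g$ be the Lie algebra of $G$, so that $H=\bAut(A)=\bAut(\g)$ by (d), and
let $F=\Out(G)=H/H^\circ$. We define three surjections
\[
 (3)\longrightarrow(4)\longrightarrow(1)\longrightarrow(2).
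\]

$(3)\to(4)$. Each $f\in F$ has a lift $\sigma$ of finite order, by (d). Send the
class of $f$ to $L(A,\sigma)$. This is well defined by Proposition
\ref{component}, and it is surjective by the definition of loop algebras.

$(4)\to(1)$. Send $L(A,\sigma)$ to its class $P_\sigma$, as in \textbf{7}. To
see that this is surjective, represent an element of $H^1(X,H)$ by a form $L$ of
$\g$. By descent $L$ is projective of finite rank, hence free since $R$ is a
principal ideal domain. The determinant of its Killing form becomes a unit on a
covering of $X$, hence is a unit. The covering has a $k$-point above $t=1$, so
$L/(t-1)L\simeq\g$. By Proposition \ref{loop}, $L\simeq L(\g,\sigma)$ for some
$\sigma$, and the given class is $P_\sigma$.

$(1)\to(2)$. This map is induced by $H\to F$. It is surjective because that
homomorphism has a section.

The composite sends the class of $f$ to $P_f$. Since $\Spec S$ is connected,
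$F(S)=F$ with trivial action of $\Gamma$. Taking a common period $m$, we see that
$P_{f_1}=P_{f_2}$ only if $f_1$ and $f_2$ are conjugate. The composite is
therefore injective, and all three surjections are bijections.

For (5) we follow \cite{P1} and \cite[\S4]{ABP}. Recall that the centroid
consists of the $k$-linear endomorphisms that commute with all left and right
multiplications. A $k$-isomorphism $\psi:L(\sigma)\to L(\tau)$ identifies the
centroids, so it is semilinear for a $k$-automorphism $\theta$ of $R$. If $m$ is
a period of $\sigma$, we can write $\theta(t)=b^mt^e$ with $b\in k^\times$ and
$e=\pm1$. The substitution $z\mapsto bz^e$ gives a $\theta$-semilinear
isomorphism $\phi:L(\sigma)\to L(\sigma^e)$. Then $\psi\phi^{-1}$ is $R$-linear,
so $\bar\tau$ is conjugate to $\bar\sigma^e$, and hence to $\bar\sigma$. It
follows that $L(\sigma)\simeq L(\tau)$ over $R$.
\end{proof}

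\begin{corollary}
Let $\sigma$ and $\tau$ be automorphisms of finite order of a finite dimensional
simple Lie algebra $\g$ over $k$. Then $L(\sigma)\simeq L(\tau)$ as $k$-algebras
if and only if $\bar\sigma$ and $\bar\tau$ are conjugate in $\Out(\g)$.
\end{corollary}

\begin{proof}
We check the hypotheses of Theorem \ref{main} for $A=\g$ and its adjoint group
$G$. The group $\Out(\g)$ is a symmetric group on at most three letters, so each
element is conjugate to its inverse.

Let $\chi$ lie in the centroid of a loop algebra $L$ of $\g$. Since
$L\otimes_RS=\g\otimes_kS$ is perfect and $S$ is free over $R$, the algebra $L$
is perfect. The identity $\chi(f[x,y])=[\chi x,fy]=f\chi([x,y])$ then shows that
$\chi$ is $R$-linear. Its $S$-linear extension to $\g\otimes_kS$ commutes with
$\ad\g$, so by Schur's lemma it is multiplication by some $s\in S$. As it also
commutes with the action of $\Gamma$ on $L\otimes_RS$, we have $s\in R$.
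\end{proof}

\begin{remark}
The proof uses no vanishing theorem in Galois cohomology, not even Tsen's. Nor
does it use Borel subgroups or tori over $X$, Picard groups of coverings, or the
fundamental group of $X$. Their work is done by Puiseux's theorem and the linear
algebra of \textbf{2} through \textbf{5}. On the other hand, the argument depends
on the hypothesis of Theorem \ref{main} that $k$ is algebraically closed of
characteristic $0$. We make no claim about the separate results of \cite{P1} over
other fields and Dedekind rings.
\end{remark}

\end{document}
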